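# Isotonic tensors with unknown permutations: The polynomial-time rate at every sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a bounded tensor of order $d\ge3$, with $n$ indices per axis, that becomes coordinate-wise isotonic after an unknown permutation of each axis. Pananjady and Samworth showed that the minimax rate is attainable in polynomial time when every entry is seen at unit noise level, and asked what happens with fewer observations. We treat every effective sample size $N\in[n,n^d]$, in two models: either $N$ random entries are observed at unit noise level, or all entries are observed with noise variance $n^d/N$. The minimax risk is $N^{-1/d}+n/N$ up to logarithmic factors. We give a polynomial-time estimator that in both models has risk

$$N^{-1/d}+(n/N)^{d/(2(d-1))}$$

up to a factor $n^{o(1)}$, and we show that this rate is optimal. In the second model no polynomial-time estimator improves on it, assuming the hypergraph planted clique conjecture. In the first, no low-degree polynomial does. Worst-case estimation therefore has a statistical-computational gap of known exponent, which closes exactly at $N=n^{d^2/(d^2-2d+2)}$.

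## 1 Introduction

Suppose that each observation compares $d$ items out of $n$, and that the probability of an outcome is monotone in the latent utility of each item involved. These probabilities form a tensor that is isotonic in every coordinate once the indices are sorted, but the sorting is unknown. The model contains the Luce and multinomial logit models, and for $d=2$ it contains strong stochastic transitivity. Least squares requires a search over permutations, so a central question is how much accuracy is lost by insisting on polynomial time.

Pananjady and Samworth [PS22] proved that for $d\ge3$ essentially nothing is lost in the worst case. Their result assumes that all $n^d$ entries are observed at unit noise level. Comparison data usually cover a small fraction of the tuples, and the partially observed case is the first of their theoretical open questions.

One example explains the answer. With $N$ observations, the average of a slice of the tensor is known to accuracy $\delta=\sqrt{n/N}$. Consider a tensor equal to $1$ on a hidden subcube occupying a fraction $\rho$ of each axis, and to $0$ elsewhere. A slice that meets the subcube has average $\rho^{d-1}$, so slice averages miss the subcube when $\rho^{d-1}\ll\delta$. Missing it costs $\rho^d$ in squared error, which at the threshold is $\delta^{d/(d-1)}$. We show that this loss is unavoidable for efficient algorithms, and that no isotonic tensor forces a larger one beyond the cost of isotonic regression itself.

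### 1.1 Related work

For $d=2$ at unit noise level, the minimax rate is $n^{-1}$ up to logarithms [SBGW17]. A sequence of algorithms reached $n^{-5/6}$ [MPW20, LM20, PCV24]; see the survey [CV25]. The reduction-based lower bounds in [SBW19, PS22] concern adaptation to piecewise constant structure, rather than the worst-case risk.

For $d\ge3$, isotonic regression with known orders has rate $N^{-1/d}$ [HWCS19, DZ20]. With unknown orders, the Borda count analysis of [PS22], run at general $N$, adds a term $\delta$. This is optimal only when $N\ge n^{d/(d-2)}$. Applying the ranking algorithm of [PCV24] to the unfoldings of the tensor gives ordering error $\min\{\delta,\,n^{(d-2)/3}\delta^{5/3}\}+\delta^2$. This lowers the threshold to $n^{7/3}$ for $d=3$ and leaves it unchanged for $d\ge4$. Lee and Wang [LW24] study permuted tensors under smoothness assumptions.

The hidden subcube is the planted subtensor model. Luo and Zhang [LZ22] obtained its recovery threshold under a separate conjecture about *recovering* dense subhypergraphs. Low-degree lower bounds appear in [SW22, LZ22, FS26]. Deriving this threshold from clique *detection* is delicate, because the total sum of the entries already detects the subcube [BB20, BJ23].

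### 1.2 Overview of contributions

Our main result is an estimator with ordering error $\delta^{d/(d-1)}$, up to the isotonic regression term and sub-polynomial factors (Theorem 2). It repeatedly splits groups of indices by comparing weighted slice sums. Concentrating such comparisons where neighboring groups differ is an idea from [LM20, PCV24, GCV24]. The new ingredient is a multiscale argument that bounds the variation left inside the groups by a Sobolev inequality.

We match this bound in the Gaussian model by a reduction from the conjecture used in [PS22] (Theorem 1), and in the sampling model by a low-degree bound (Proposition 2). The table gives the smallest $\alpha$ for which the minimax exponent is attained in polynomial time at $N=n^\alpha$.

| | $d=3$ | $d=4$ | general $d\ge4$ |
|---|---|---|---|
| Earlier methods | $7/3$ | $2$ | $d/(d-2)$ |
| This paper, with matching lower bounds | $9/5$ | $8/5$ | $d^2/(d^2-2d+2)$ |

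### 1.3 Organization

Section 2 defines the models, Section 3 states the results, and Section 4 proves them. Section 5 discusses what remains open.

## 2 Background and problem formulation

Fix $d\ge3$. Let $\mathcal M$ be the set of tensors $\theta:[n]^d\to[0,1]$ for which there are $d$ total orders on $[n]$ making $\theta$ non-decreasing in each coordinate. For the unknown $\theta^*\in\mathcal M$, fix such orders and call them the *true orders*. Let $N\in[n,n^d]$ be known.

- In the **Gaussian model** we observe $Y=\theta^*+\sigma Z$, where $\sigma^2=n^d/N$ and $Z$ has independent standard normal entries. After rescaling, this is the model of [PS22] with general signal strength.
- In the **sampling model** we observe a Poisson$(N)$ number of independent pairs $(X_i,y_i)$. The location $X_i$ is uniform on $[n]^d$, and given $X_i$, the noise $y_i-\theta^*(X_i)$ is centered and $1$-sub-Gaussian. This includes Bernoulli responses. Lower bounds refer to standard normal noise.

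The worst-case risk of an estimator is $\mathcal R(\hat\theta)=\sup_{\theta^*\in\mathcal M}\mathbb E\|\hat\theta-\theta^*\|_2^2$. Set

$$\delta=\sqrt{n/N},\qquad p=\frac d{d-1}\le\frac32,\qquad r_{\rm stat}=N^{-1/d}+\delta^2,\qquad r_{\rm comp}=N^{-1/d}+\delta^{p}.$$

Note that $1/n\le N^{-1/d}$.

**General notation.** Integrals, inner products $\langle\cdot,\cdot\rangle$, norms $\|\cdot\|_q$ and volumes on $[n]^k$ refer to the uniform probability measure. When an axis is understood, $\theta(a,\cdot)$ is the slice at index $a$ of that axis. Constants $c,C$ depend only on $d$ unless stated otherwise, and $n$ is assumed large. Algorithms may be randomized, and may perform real arithmetic and draw Gaussian variables.

## 3 Main results

### 3.1 Fundamental limits of estimation

**Proposition 1.** *In both models, $c\,r_{\rm stat}\le\inf_{\hat\theta}\mathcal R(\hat\theta)\le C\,r_{\rm stat}\log^2n$.*

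The two terms of $r_{\rm stat}$ are the costs of learning the function and the permutations. The upper bound uses exhaustive search.

### 3.2 Lower bounds on polynomial time estimation

The following assumption is implied by Conjecture 1 of [PS22].

**Conjecture (hypergraph planted clique).** *Fix $\varepsilon\in(0,1/2)$. Under $H_0$, each hyperedge of a $d$-uniform hypergraph on $m$ vertices is present independently with probability $1/2$. Under $H_1$, a clique is also planted on $\lceil m^{1/2-\varepsilon}\rceil$ uniformly chosen vertices. No polynomial-time test has both error probabilities tending to zero along an infinite sequence of values of $m$.*

**Theorem 1.** *Assume the conjecture, and let $N=N(n)$ be computable in polynomial time. In the Gaussian model, for every polynomial-time estimator $\hat\theta$ and every $\beta>0$,*

$$\mathcal R(\hat\theta)\ge n^{-\beta}\,r_{\rm comp}\qquad\text{for all sufficiently large }n.$$

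In the sampling model, say that an estimator has *degree $D$* if each of its entries is a polynomial of degree at most $D$ in the responses. The coefficients may be arbitrary functions of the locations.

**Proposition 2.** *In the sampling model, every estimator of degree $D\ge1$ satisfies $\mathcal R(\hat\theta)\ge c\,D^{-(d+4)}\,r_{\rm comp}$.*

### 3.3 Achieving the limits in polynomial time

The estimator maintains a *configuration*. On each axis, this is a partition of $[n]$ into *groups*, together with an arrangement of the groups into ordered lists called *chains*. A *block* is a product of $d$ groups, one from each axis. A configuration is *valid* if, within each chain, every index in an earlier group precedes every index in a later group in the true order. Listing a chain group by group assigns a *position* to each of its indices.

A *scale* is a power of two $s$, and we always write $w=s/n$. For a group $I$, define two probability densities $k^+_{s,I}$ and $k^-_{s,I}$ on $[n]$.

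- If $|I|>s$, both are the uniform density on $I$.
- If $|I|\le s$, choose uniformly one of the $s$ positions directly after $I$ in its chain, and then a uniform member of the group occupying that position. Let $k^+_{s,I}$ be the density of the result. Define $k^-_{s,I}$ in the same way from the $s$ positions directly before $I$. If there are too few positions, the density is undefined.

For a product $A$ of groups, let $k^\pm_{s,A}$ be the product of these densities. The *envelope* of a block $B$ is

$$G_s(B)=\langle k^+_{s,B},\theta^*\rangle-\langle k^-_{s,B},\theta^*\rangle,$$

where an undefined first term is read as $1$ and an undefined second term as $0$. Thus $G_s\equiv1$ for $s\ge n$. We also view $G_s$ as a function on $[n]^d$.

The tuning parameters are

$$\Lambda=e^{\sqrt{\log n}},\qquad T=\lceil d\sqrt{\log n}\,\rceil+1,\qquad L=C_0\log^2n,$$

for a large constant $C_0$. Let $\mathcal H=\{2^{-i}:0\le i\le\lceil\log_2n\rceil\}$, and write $\bar h=h/(8\Lambda^d)$. The noise levels for a scale and for a weight function $\omega$ on $[n]^{d-1}$ are

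$$e(w)=L\big\{(Nw^d)^{-1/2}+(Nw^d)^{-1}\big\},\qquad \tau(\omega)=L\big\{\delta\|\omega\|_2+\delta^2\|\omega\|_\infty\big\}.$$

The data are divided into $2T+1$ independent *batches*, each an unbiased estimate of $\theta^*$ (Lemma 1).

---

**Algorithm: Multiscale splitting estimator**

**I. (Splitting)** Start with one group on each axis. Repeat the following round $T$ times.

a. Estimate the envelope of every block at every scale $s\le2n$, replacing $\theta^*$ by a fresh batch. Call the estimates $\hat G_s$.

b. For each axis and each group $I$ on it, form a family $\Omega(I)$ of weights on the other axes. It contains the constant $1$ and, for each sign and each scale $s<n$:

- the *local weights* $k^\pm_{s,A}$, for all products $A$ of groups on the other axes;
- the *pooled weights* $\sum_{A:\,\hat G_{2s}(I\times A)\ge\bar h}{\rm vol}(A)\,k^\pm_{s,A}$, for all $h\in\mathcal H$.

Undefined densities and zero weights are omitted.

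c. With another fresh batch $Y$, compute for $a,b\in I$

$$\hat\Delta(a,b)=\max_{\omega\in\Omega(I)}\frac{\langle\omega,\,Y(b,\cdot)-Y(a,\cdot)\rangle}{\tau(\omega)}.$$

List $I$ so that $a$ comes before $b$ whenever $\hat\Delta(a,b)>1$. If this is impossible, output $0$. Cut the list greedily into maximal consecutive runs on which $\hat\Delta\le7$ for all ordered pairs.

d. The runs become the new groups. Replace each chain by two chains. One lists the odd-numbered runs of its groups, in order, and the other lists the even-numbered runs.

**II. (Estimation)** Average the last batch over the final blocks, obtaining $\bar Y$. For $x\in[n]^d$, let $Q_s(x)$ be the cube of side $s$, in chain positions, whose top corner is $x$. Let $\hat\theta_{\rm MS}(x)$ be the maximum of

$$\big(\text{average of }\bar Y\text{ on }Q_s(x)\big)-e(w)$$

over the scales for which the cube fits, truncated to $[0,1]$.

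---

The running time is polynomial in $n$. Step II is a one-sided relative of the block estimator studied in [DZ20].

**Theorem 2.** *In both models, for every $N\in[n,n^d]$,*

$$\mathcal R(\hat\theta_{\rm MS})\le e^{C\sqrt{\log n}}\;r_{\rm comp}.$$

Combining these results and comparing exponents gives the phase diagram.

**Corollary 1.** *Let $N=\lceil n^\alpha\rceil$ for a fixed rational $\alpha\in(1,d]$, and assume the conjecture. In the Gaussian model, the optimal exponent $a$ in a risk bound $n^{-a+o(1)}$ is*

$$\min\Big\{\frac\alpha d,\ \alpha-1\Big\}\ \text{ over all estimators},\qquad \min\Big\{\frac\alpha d,\ \frac{d(\alpha-1)}{2(d-1)}\Big\}\ \text{ in polynomial time}.$$

*The two exponents agree if and only if $\alpha\ge d^2/(d^2-2d+2)$.*

For example, when $d=3$ and $N=n^{3/2}$, the minimax rate is $n^{-1/2}$, the earlier methods give $n^{-1/4}$, and the optimal polynomial-time rate is $n^{-3/8}$.

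## 4 Proofs of main results

We begin with three lemmas that are used more than once.

**Lemma 1.** *For any integer $R\ge1$, the data can be converted into independent arrays $Y^1,\dots,Y^R$ with mean $\theta^*$ such that, for every fixed $\omega:[n]^d\to\mathbb R$ and $t\ge1$,*

$$\Pr\Big\{|\langle\omega,Y^r-\theta^*\rangle|>C\Big(\|\omega\|_2\sqrt{Rt/N}+\|\omega\|_\infty Rt/N\Big)\Big\}\le2e^{-t}.$$

*Proof.* In the Gaussian model, draw standard Gaussian tensors $Z^1,\dots,Z^R$ with average $\bar Z$, and set $Y^r=Y+\sigma\sqrt R\,(Z^r-\bar Z)$. These arrays are independent, and the variable in question is normal with variance $R\|\omega\|_2^2/N$.

In the sampling model, assign the observations to batches at random. Let $Y^r(x)$ be $Rn^d/N$ times the sum of the responses at $x$ in batch $r$. The log moment generating function of the variable at $\zeta$ is $(N/R)\,\mathbb E[e^z-1-z]$, where $z=\zeta R\,\omega(X_i)y_i/N$. This is at most $C\zeta^2R\|\omega\|_2^2/N$ when $|\zeta|\le N/(R\|\omega\|_\infty)$. A Chernoff bound finishes the proof. ∎

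Now take a valid configuration with at most $\chi$ chains per axis, and let $\bar\theta$ be the blockwise average of $\theta^*$. On each product of chains, $\bar\theta$ is a non-decreasing function of the positions. Extend it to $\mathbb Z^d$ by the value $0$ if some position is below $1$, and otherwise by the value $1$ if some position exceeds the length of its chain. The extension is still non-decreasing. Write $x\pm s$ for the shift of all positions of $x$ by $\pm s$.

**Lemma 2.** *For every scale, $\int\{\bar\theta(x+s)-\bar\theta(x-s)\}\le2d\chi w$.*

*Proof.* Shift one coordinate at a time. Along each line in that direction, the differences telescope to at most $2s$. There are at most $\chi n^{d-1}$ such lines. ∎

**Lemma 3.** *Run step II on this configuration with an independent batch. With probability at least $1-n^{-2}$, its output satisfies $\|\hat\theta-\bar\theta\|_2^2\le C\chi N^{-1/d}\log^2n$.*

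*Proof.* Each cube average has the form $\langle\omega,Y\rangle$ for a probability density $\omega\le w^{-d}$. Its expectation is the cube average of $\bar\theta$. By Lemma 1, with the stated probability every cube average is within $e(w)$ of its expectation. Then, for all $x$ and $s$,

$$0\le\bar\theta(x)-\hat\theta(x)\le\bar\theta(x)-\bar\theta(x-s)+2e(w).$$

This also holds if the cube does not fit, since then $\bar\theta(x-s)=0$.

Given $h\in\mathcal H$, take the smallest scale with $e(w)\le h/4$. It satisfies $w\le C\{L^2/(Nh^2)\}^{1/d}$. Lemma 2 and Markov's inequality give

$$h^2\,{\rm vol}\{\bar\theta-\hat\theta\ge h\}\le C\chi hw\le C\chi h^{1-2/d}L^{2/d}N^{-1/d}.$$

Sum over $h\in\mathcal H$. Errors smaller than $1/n$ contribute at most $n^{-2}$. ∎

### 4.1 Proof of Proposition 1

**Upper bound.** Use two batches. For each of the $(n!)^d$ tuples of orders, run step II on $Y^1$, with one chain of singleton groups on each axis. Let $g^*$ be the candidate obtained from the true orders, to which Lemma 3 applies with $\chi=1$ and $\bar\theta=\theta^*$.

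Select the candidate $\hat g$ that minimizes $\|g\|_2^2-2\langle g,Y^2\rangle$. Apply Lemma 1 with $t=2dn\log n$ and take a union bound over the candidates. With probability at least $1-n^{-2}$,

$$\|\hat g-\theta^*\|_2^2-\|g^*-\theta^*\|_2^2\le2\langle\hat g-g^*,Y^2-\theta^*\rangle\le C\big(\|\hat g-g^*\|_2\sqrt{t/N}+t/N\big).$$

Hence $\|\hat g-\theta^*\|_2^2\le C(\|g^*-\theta^*\|_2^2+\delta^2\log n)$. The loss is at most $1$ on the exceptional events.

**Lower bound.** In both models, the Kullback–Leibler divergence between $\theta$ and $\theta'$ is $N\|\theta-\theta'\|_2^2/2$. Suppose that the sets $Q_i$ are disjoint, that $Nh^2\,{\rm vol}(Q_i)\le1$, and that $\theta_0+h\sum_ib_i\mathbf 1_{Q_i}\in\mathcal M$ for all binary vectors $b$. Assouad's lemma then gives the lower bound $ch^2\sum_i{\rm vol}(Q_i)$.

Taking the slices of the first axis, with $\theta_0=0$ and $h=\delta$, gives $c\delta^2$.

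Next let $s=\lfloor nN^{-1/d}\rfloor$, and assign to $x$ the level $\sum_j\lceil x_j/s\rceil$. Some level $\ell$ contains at least $\lfloor n/s\rfloor^{d-1}/d$ complete grid cubes of side $s$. Use these as the $Q_i$, with $h=1$ and $\theta_0$ the indicator of the levels above $\ell$. This gives $cN^{-1/d}$. ∎

### 4.2 Proof of Theorem 1

We simulate data with a rank-one signal $u_1\otimes\cdots\otimes u_d$, and expand this signal around known vectors $v_j$. The terms of degree at least two in the differences $u_j-v_j$ come from the hypergraph through a linear map, in the spirit of the Bernoulli rotations of [BB20].

The linear terms are too strong to be obtained in this way. We generate them from noisy observations of the $u_j$, and we use the clique to draw the $u_j$ from the resulting posterior. Each observation moves the $v_j$ and creates a new, much smaller linear term, so finitely many observations suffice. This successive conditioning is reminiscent of [Bol14].

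In this subsection, $|\cdot|$ and $x\cdot y$ denote the unnormalized Euclidean norm and inner product. In $u_j\otimes W$, the vector $u_j$ is placed on axis $j$. Constants may depend on $\beta$.

**Parameters.** We may assume $\beta<1/2$. Set

$$\lambda=n^{-\beta},\qquad\rho=(\lambda\delta^2)^{1/(2(d-1))},\qquad\varepsilon=\frac\beta{4d},\qquad U=\Big\lceil\frac{4(d-1)}\beta\Big\rceil,\qquad R=\Big\lceil\frac4\beta\Big\rceil.$$

Also set $\mu=U^{-d}/\sigma$, $\eta=1/(dR+1)$ and $c_r=\lambda^{r/4}$ for $0\le r\le R$. Then

$$\rho^d\ge n^{-3\beta/4}\delta^p,\qquad\rho^U\le n^{-2},\qquad c_R\le n^{-1},\qquad\mu^2(n\rho^2)^{d-1}\le\lambda.\tag{1}$$

If $n\rho^2<1$, then $\delta^p\le n^{3\beta/4-d/2}\le N^{-1/d}$, and Proposition 1 gives the result. In view of that proposition and (1), it remains to rule out

$$\mathcal R(\hat\theta)=o(\rho^d)\quad\text{along a sequence of }n\text{ with }n\rho^2\ge1.\tag{2}$$

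Assume (2). We construct a test that contradicts the conjecture for $m=dn$.

**Preprocessing.** Divide the vertices into $d$ parts of size $n$, and keep the hyperedges having one vertex in each part. Under $H_1$, let $S_j$ be the set of clique vertices in part $j$, and let $K_j=|S_j|$. With probability tending to one, every $K_j$ lies between $K/(2d)$ and $K$, where $K$ is the clique size. We run the procedure below for every guess of $(K_1,\dots,K_d)$ in this range.

We use the Gaussian rejection kernel of [BBH18, Lemma 5.4], stated for tensors in [PS22, Appendix C.2]. In polynomial time and with total variation error $O(1/n)$, it maps $n^d$ independent Bernoulli entries with means $1$ or $1/2$ to independent unit-variance Gaussian entries with respective means $\gamma_0\asymp(\log n)^{-1/2}$ or $0$.

Add and subtract an independent standard Gaussian tensor, and divide by $\sqrt2$. This yields two tensors $\Gamma,\Gamma'$ with independent standard Gaussian noises. Both have mean $0$ under $H_0$. Under $H_1$, both have mean $\gamma\bigotimes_j\mathbf 1_{S_j}$, where $\gamma=\gamma_0/\sqrt2$.

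**An ideal experiment.** Draw the entries of $u_1,\dots,u_d\in\{0,\dots,U\}^n$ independently, with

$$\Pr\{u_j(i)=k\}\ \propto\ \binom{K_j}k\Big(\frac\rho{K_j}\Big)^k\exp\Big(\frac{k^2}2\sum_{r=1}^Rc_r^2\Big).$$

The tensor $\theta^*=U^{-d}\bigotimes_ju_j$ belongs to $\mathcal M$. For $1\le r\le R$, observe $\xi_j^r=c_ru_j+g_j^r$, where the $g_j^r$ are independent standard Gaussian vectors. For $0\le r\le R$, define vectors $q_j^r$ and $v_j^r$ by

$$\frac{q_j^r(i)}{1-q_j^r(i)}=\frac\rho{K_j}\exp\Big(\sum_{t=1}^rc_t\,\xi_j^t(i)\Big),\qquad v_j^r=K_jq_j^r.$$

Write $q_j=q_j^R$ and $v_j=v_j^R$. The exponential factor in the prior cancels the quadratic term in the likelihood. Given $\xi$, the entries $u_j(i)$ are therefore independent, each with law ${\rm Bin}(K_j,q_j(i))$ conditioned to be at most $U$.

Put $W_j^0=\bigotimes_{l\ne j}v_l^0$, and $W_j^r=\bigotimes_{l\ne j}v_l^r-\bigotimes_{l\ne j}v_l^{r-1}$ for $r\ge1$. Let $\mathcal E$ be the event that all entries of $\xi$ are at most $\log n$ in absolute value. It has probability $1-o(1)$. On $\mathcal E$, all entries of $v_j^r$ lie in $[\rho/2,2\rho]$, and all entries of $v_j^r-v_j^{r-1}$ are $O(\rho c_r\log n)$. By (1),

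$$\mu|W_j^r|\le C\lambda^{1/2}c_r\log n\qquad(0\le r\le R).\tag{3}$$

For $0\le r<R$, define

$$P_j^r=\frac\mu{c_{r+1}}\,\xi_j^{r+1}\otimes W_j^r+Z_j^r.$$

Here $Z_j^r$ is fresh centered Gaussian noise with covariance $\eta\,{\rm Id}-(\mu/c_{r+1})^2\,{\rm Id}_n\otimes W_j^r(W_j^r)^\top$. If this matrix is not positive semidefinite, we first replace $W_j^r$ by zero. By (3), that never happens on $\mathcal E$.

The tensor $W_j^r$ depends only on $\xi^1,\dots,\xi^r$. Conditioning successively on $r$ shows that the $dR$ tensors $P_j^r-\mu\,u_j\otimes W_j^r$ are independent $\mathcal N(0,\eta\,{\rm Id})$ variables, jointly independent of $u$.

Let $\bar u_j=u_j-v_j$, and define

$$\Theta=\sum_{J\subseteq[d],\,|J|\ge2}\ \bigotimes_{j\in J}\bar u_j\otimes\bigotimes_{j\notin J}v_j.$$

Given everything so far, draw $H\sim\mathcal N(\mu\Theta,\eta\,{\rm Id})$, and set

$$Y=\sigma\Big\{\sum_{j=1}^d\sum_{r=0}^{R-1}P_j^r+H-(d-1)\mu\bigotimes_jv_j\Big\}.\tag{4}$$

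Expanding the product gives the identity

$$\bigotimes_ju_j=\Theta+\sum_ju_j\otimes\bigotimes_{l\ne j}v_l-(d-1)\bigotimes_jv_j.$$

Also, $\sum_{r=0}^RW_j^r=\bigotimes_{l\ne j}v_l$ on $\mathcal E$. On that event, therefore,

$$Y/\sigma=\theta^*/\sigma+Z-\mu\sum_ju_j\otimes W_j^R,$$

where $Z$ is the sum of the $dR+1$ noise tensors. It is standard Gaussian and independent of $u$. By (1) and (3), the last term has norm $O(n^{-1/2}\log n)$. Shifting the conditional mean of $H$ by this amount changes its law by $o(1)$ in total variation. Hence **the law of $(u,Y)$ is within $o(1)$ in total variation of that of $(u,\theta^*+\sigma Z)$.**

**Simulation from the hypergraph.** Draw $\xi$ from its marginal law, by sampling a private copy of $u$ and then discarding it. Compute the tensors $P_j^r$, which depend only on $\xi$ and fresh noise.

Draw $n\times n$ matrices $\Phi_j$ with independent entries $\Phi_j(i,z)\sim{\rm Ber}(q_j(i))$, and let $\Psi_j=\Phi_j-q_j\mathbf 1^\top$. Define the linear map

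$$\mathcal L=\frac\mu\gamma\sum_{|J|\ge2}\ \bigotimes_{j\in J}\Psi_j\otimes\bigotimes_{j\notin J}\frac{v_j\mathbf 1^\top}{K_j}.$$

If $\|\mathcal L\|_{\rm op}^2>\eta$, abandon the current guess. Otherwise let $H$ be $\mathcal L\Gamma$ plus independent $\mathcal N(0,\eta\,{\rm Id}-\mathcal L\mathcal L^\top)$ noise, and form $Y$ by (4).

Suppose that $H_1$ holds and that the guess is correct. For the analysis, define $u_j=\Phi_j\mathbf 1_{S_j}$. Given $\xi$, its entries are independent ${\rm Bin}(K_j,q_j(i))$ variables. On $\mathcal E$, the probability that any of them exceeds $U$ is at most $dn(2\rho)^{U+1}=o(1)$. So $(u,\xi)$ has the ideal law up to $o(1)$ in total variation.

Moreover, $\Psi_j\mathbf 1_{S_j}=\bar u_j$ and $(v_j\mathbf 1^\top/K_j)\mathbf 1_{S_j}=v_j$. Unless the guess is abandoned, $H$ thus has the ideal conditional law $\mathcal N(\mu\Theta,\eta\,{\rm Id})$.

To bound $\mathcal L$, put $a=\rho\sqrt n\ge1$. Since $K_j\asymp n^{1/2-\varepsilon}$, we have $n\rho/K_j\ge cn^\varepsilon$. The matrix Bernstein inequality [Tro12] gives, with probability $1-o(1)$,

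$$\|\Psi_j\|_{\rm op}^2\le C\frac{n\rho}{K_j}\log n\le Cn^\varepsilon a\log n.\tag{5}$$

On $\mathcal E$ we also have $\|v_j\mathbf 1^\top/K_j\|_{\rm op}^2\le Cn^{2\varepsilon}a^2$. Every term of $\mathcal L$ has at least two factors $\Psi_j$, so

$$\|\mathcal L\|_{\rm op}^2\le C\gamma^{-2}\mu^2a^{2(d-1)}n^{2d\varepsilon}\log^dn\le Cn^{-\beta/2}\log^{d+1}n=o(1).$$

The simulated pair $(u,Y)$ is therefore within $o(1)$ of $(u,\theta^*+\sigma Z)$ in total variation.

**The test.** Compute $\hat\theta=\hat\theta(Y)$. Reject $H_0$ if, for some guess,

$$\hat\theta\cdot\Big(\bigotimes_j\Psi_j\Big)\Gamma'\ >\ |\hat\theta|\,\prod_j\|\Psi_j\|_{\rm op}\,\log n.\tag{6}$$

The noise in $\Gamma'$ is independent of $\hat\theta$ and the $\Psi_j$. Its contribution to the left side is conditionally Gaussian, with standard deviation at most $|\hat\theta|\prod_j\|\Psi_j\|_{\rm op}$. A union bound over the guesses shows that the rejection probability under $H_0$ tends to zero.

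Under $H_1$, consider the correct guess. With probability $1-o(1)$, we have $|u_j|^2\ge\sum_iu_j(i)\ge n\rho/4$, while $|v_j|^2\le4n\rho^2=o(n\rho)$. It follows that $\|\theta^*\|_2^2\ge c\rho^d$, and that the angle between $\theta^*$ and $\bigotimes_j\bar u_j$ tends to zero. By (2) and Markov's inequality, the angle between $\hat\theta$ and $\theta^*$ also tends to zero in probability.

With probability $1-o(1)$, the conditional mean of the left side of (6) is thus

$$\gamma\,\hat\theta\cdot\bigotimes_j\bar u_j\ \ge\ c\gamma|\hat\theta|(n\rho)^{d/2}\ \ge\ c\gamma\Big(\frac K{\log n}\Big)^{d/2}|\hat\theta|\prod_j\|\Psi_j\|_{\rm op},$$

where the last step uses (5). This exceeds the threshold by a polynomial factor. The test rejects with probability $1-o(1)$, contradicting the conjecture. ∎

### 4.3 Proof of Proposition 2

We use the following bound of Schramm and Wein [SW22, Theorem 2.2]. Suppose that random signals $f_i$ are observed with independent standard Gaussian noise, and let $f_0$ be a function of the signals. Every polynomial of degree at most $D$ in the observations estimates $f_0$ with mean squared error at least

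$$\mathbb Ef_0^2-\sum_{|\nu|\le D}\kappa_\nu^2/\nu!,$$

where $\kappa_\nu$ is the joint cumulant of $f_0$ and $\nu_i$ copies of each $f_i$.

Let $\theta^*(x)=h\prod_jb_j(x_j)$, where the $b_j(a)$ are independent ${\rm Ber}(\rho)$ variables, and

$$\rho=\tfrac12\delta^{1/(d-1)},\qquad h^2=\tfrac12(3D)^{-(d+4)}.$$

Fix a location $x$ and let $f_0=\theta^*(x)$. Give the estimator one extra observation at $x$, and condition on the locations. View each location as a hyperedge with one vertex on each axis.

The cumulant $\kappa_\nu$ vanishes unless $x$ and the hyperedges of $\nu$ form a connected hypergraph. If they span $v$ vertices and $|\nu|=m\ge1$, the moment-cumulant formula gives

$$|\kappa_\nu|\le(m+1)^{m+1}h^{m+1}\rho^v\le(2m)^{2m}h^{m+1}\rho^v.$$

List the $m$ observations of a connected $\nu$ so that each meets $x$ or an earlier one, and charge a weight $\rho^2$ for each new vertex. At each step there are at most $m$ ways to repeat an observation or use the extra one. By the Mecke formula, the expected total weight of the choices of a new observation is at most

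$$\frac N{n^d}\sum_{k=0}^{d-1}\binom dk(n\rho^2)^km^{d-k}\le(2m)^d.$$

The inequality holds because $N\le n^d$ and $(N/n)\rho^{2(d-1)}\le1$. Since $m+(2m)^d\le(3m)^d$, averaging over the locations gives

$$\mathbb E\sum_{|\nu|\le D}\kappa_\nu^2\le h^2\rho^{2d}\Big(1+\sum_{m=1}^D\big\{h^2(2m)^4(3m)^d\big\}^m\Big)\le2h^2\rho^{2d}.$$

The Bayes risk at each $x$ is therefore at least $h^2\rho^d(1-2\rho^d)\ge cD^{-(d+4)}\delta^p$. Proposition 1 supplies the term $N^{-1/d}$. ∎

### 4.4 Proof of Theorem 2

In this subsection, $\lesssim$ hides factors $e^{C\sqrt{\log n}}$. In particular, $\Lambda$, $L$, $T$, the number of scales and the number $\chi\le2^T$ of chains per axis are all $\lesssim1$. For a block $B$, write $\theta^*_B$ for the average of $\theta^*$ on $B$.

#### 4.4.1 Preliminary results

The densities satisfy

$$k^\pm_{s,I}\le1/w,\qquad\sum_I{\rm vol}(I)\,k^\pm_{s,I}\le3,\tag{7}$$

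where the sum runs over the groups of one axis for which the density is defined. The first bound is immediate. For the second, the groups larger than $s$ contribute at most $1$. The others contribute at most $2$, because any given position is used by groups of total size at most $2s$.

Each step uses a fresh batch, so we may condition on the earlier batches and apply Lemma 1. For a slice statistic, apply it to $n\mathbf 1_{\{a\}}\otimes\omega$, whose two norms are $\sqrt n\,\|\omega\|_2$ and $n\|\omega\|_\infty$. There are polynomially many statistics. For large $C_0$, with probability at least $1-n^{-2}$, every round satisfies

$$|\hat G_s-G_s|\le e(w),\qquad|\langle\omega,Y(a,\cdot)-\theta^*(a,\cdot)\rangle|\le\tau(\omega)/2\tag{8}$$

for all blocks, scales, groups $I$, indices $a\in I$ and weights $\omega\in\Omega(I)$. We work on this event.

For a group $I'$, let $V_{I'}\ge0$ be the difference between the slices of $\theta^*$ at the last and first members of $I'$ in the true order.

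**Lemma 4.** *Every configuration is valid. If a round produces $I'$ from $I$, then $\langle\omega,V_{I'}\rangle\le8\tau(\omega)$ for all $\omega\in\Omega(I)$.*

*Proof.* Define a pseudometric on $I$ by

$${\rm dist}(a,b)=\max_{\omega\in\Omega(I)}\frac{|\langle\omega,\theta^*(b,\cdot)-\theta^*(a,\cdot)\rangle|}{\tau(\omega)}.$$

The weights are non-negative. By (8), if $a$ precedes $b$ in the true order, then

$$|\hat\Delta(a,b)-{\rm dist}(a,b)|\le1\qquad\text{and}\qquad\hat\Delta(b,a)\le1.$$

So the list in step Ic exists, and each run has diameter at most $8$. This proves the second claim. It also shows that any pair listed in the wrong order is at distance at most $2$.

For validity, suppose that $a$ lies in run $i$, that $b$ lies in run $i+2$ or later, and that $b$ truly precedes $a$. Then ${\rm dist}(a,b)\le2$. Any index listed between them is in the wrong order with $a$ or with $b$, so it is within distance $2$ of one of them. The entire stretch from $a$ to $b$ therefore has diameter at most $6$, and $\hat\Delta\le7$ on it.

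This stretch contains run $i+1$ and the index after it, contradicting the maximality of that run. Runs of the same parity are thus correctly ordered, and validity follows by induction. ∎

In a valid configuration, $0\le G_s(x)\le\bar\theta(x+2s)-\bar\theta(x-2s)$. Indeed, each term of $G_s(x)$ averages $\bar\theta$ over positions within $2s$ of $x$, and the conventions for undefined terms agree with the extension of $\bar\theta$. Lemma 2 gives

$$\int G_s\le4d\chi w\lesssim w.\tag{9}$$

The next lemma is a form of the classical Sobolev–Poincaré inequality. It is the source of the exponent $p$.

**Lemma 5.** *Let $\varphi$ be coordinate-wise non-decreasing on a product of $d$ finite totally ordered sets, equipped with the uniform probability measure. Let $a_j$ be the average difference between its last and first slices in direction $j$. Then $\|\varphi-\mathbb E\varphi\|_p\le2\sum_ja_j$.*

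*Proof.* Assume $\mathbb E\varphi=0$. Resampling the coordinates one at a time shows that $\|\varphi\|_1\le\sum_la_l$.

Let $g_j(x)$ be the average of $|\varphi|$ on the line through $x$ in direction $j$, plus the range of $\varphi$ on that line. Then $g_j$ does not depend on $x_j$, it dominates $|\varphi|$, and $\mathbb Eg_j\le2\sum_la_l$. The Loomis–Whitney–Gagliardo inequality [Gag58] gives

$$\mathbb E|\varphi|^p\le\mathbb E\prod_jg_j^{1/(d-1)}\le\prod_j(\mathbb Eg_j)^{1/(d-1)}\le\Big(2\sum_la_l\Big)^p.\qquad∎$$

#### 4.4.2 The variation inside stable blocks

Suppose that a round produces the block $B'=\prod_jI'_j$ from $B=\prod_jI_j$. Call $B'$ *stable* if $|I'_j|\ge|I_j|/\Lambda$ for all $j$.

**Lemma 6.** *In every round, $\displaystyle\sum_{B'\text{ stable}}\int_{B'}(\theta^*-\theta^*_{B'})^2\lesssim r_{\rm comp}$.*

*Proof.* All densities and envelopes below refer to the configuration at the start of the round. For $h\in\mathcal H$, let $E_h$ be the set of points $x$ that lie in a stable block $B'$ and satisfy $|\theta^*(x)-\theta^*_{B'}|\ge h$. It suffices to show that $h^2\,{\rm vol}(E_h)\lesssim r_{\rm comp}$ for each $h$.

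**Step 1: Choosing a scale.** Let $s_0$ be the smallest scale for which $w_0=s_0/n$ satisfies $w_0\ge\delta^2$ and $e(w_0)\le\bar h/2$. Then $w_0\lesssim\delta^2+(Nh^2)^{-1/d}$. By (9),

$$h^2\,{\rm vol}\{G_{s_0}\ge2\bar h\}\lesssim hw_0\lesssim\delta^2+N^{-1/d}\le r_{\rm comp}.$$

Since $G_s\equiv1$ for $s\ge n$, every remaining point has a scale $s\in[s_0,n)$ at which

$$G_s(x)<2\bar h\le G_{2s}(x).\tag{10}$$

Fix such a scale, and let $E_{h,s}$ be the set of points of $E_h$ satisfying (10). Let $\mathcal C$ be the union of the blocks $B$ with $\hat G_{2s}(B)\ge\bar h$. By (8) and (9),

$$E_{h,s}\subseteq\mathcal C\subseteq\{G_{2s}\ge\bar h/2\},\qquad{\rm vol}(\mathcal C)\lesssim w/h.\tag{11}$$

**Step 2: Reducing to the large groups.** For a block $B$, let $J=\{j:|I_j|>s\}$. For $x\in B$, define $F^\pm(x)$ by keeping the coordinates of $x$ in $J$ and averaging $\theta^*$ over each other coordinate $l$ with density $k^\pm_{s,I_l}$. If a required density is undefined, set $F^+\equiv1$ or $F^-\equiv0$ on $B$, respectively.

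Validity implies $F^-\le\theta^*\le F^+$ on $B$. The average of $F^+-F^-$ over $B$ is $G_s(B)$.

Let $m^\pm$ be the average of $F^\pm$ over a stable block $B'\subseteq B$. Then $m^-\le\theta^*_{B'}\le m^+$. Since $F^+-F^-$ is non-negative, stability gives $m^+-m^-\le\Lambda^dG_s(B)$. Thus, on $B'$,

$$|\theta^*-\theta^*_{B'}|\le|F^+-m^+|+|F^--m^-|+\Lambda^dG_s(B).$$

At a point of $E_{h,s}$, the last term is below $h/4$, so one of the first two terms exceeds $h/4$. Markov's inequality yields

$${\rm vol}(E_{h,s})\le(4/h)^p\sum_\pm\ \sum_{B'\subseteq\mathcal C\text{ stable}}\int_{B'}|F^\pm-m^\pm|^p.\tag{12}$$

**Step 3: Applying the Sobolev inequality.** Fix a sign and drop it from the notation. Blocks with an undefined density contribute nothing to (12), so we omit them.

On $B'$, the function $F$ is non-decreasing in the true orders and depends only on the coordinates in $J$. For $j\in J$, write $B=I_j\times A_j$. The quantity $a_j$ in Lemma 5 is an average of $V_{I'_j}$. The averaging density is uniform on $I'_l$ for $l\in J\setminus\{j\}$, and equals $k_{s,I_l}$ for $l\notin J$. By stability, this density is at most $\Lambda^{d-1}k_{s,A_j}$. Hence

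$$\int_{B'}|F-m|^p\lesssim{\rm vol}(B')\sum_{j\in J}\langle k_{s,A_j},V_{I'_j}\rangle^p.$$

Summing over $B'$, it remains to bound, for each axis,

$$\Sigma=\sum_I\ \sum_{I'\subseteq I}{\rm vol}(I')\sum_{A:\,I\times A\subseteq\mathcal C}{\rm vol}(A)\,\langle k_{s,A},V_{I'}\rangle^p.$$

Here $I$ ranges over the old groups of that axis and $I'$ over the new ones.

**Step 4: Using the two kinds of weights.** Put $z=\delta w^{-(d-1)/2}$. By (7), each local weight has $\tau(k_{s,A})\le L(z+z^2)$. Lemma 4 and the bound $V_{I'}\le1$ give

$$\langle k_{s,A},V_{I'}\rangle\le\min\{1,\,8L(z+z^2)\}\lesssim z.$$

Since $(p-1)(d-1)=1$, it follows that

$$\langle k_{s,A},V_{I'}\rangle^{p-1}\lesssim\delta^{p-1}w^{-1/2}.\tag{13}$$

Now let $\omega_I=\sum_{A:\,I\times A\subseteq\mathcal C}{\rm vol}(A)\,k_{s,A}$, which is one of the pooled weights unless it is zero. Let $\kappa_I=\|\omega_I\|_1$. By (7), $\omega_I\le3^{d-1}$, so Lemma 4 gives

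$$\langle\omega_I,V_{I'}\rangle\lesssim\delta\sqrt{\kappa_I}+\delta^2.$$

Also $\sum_I{\rm vol}(I)\kappa_I\le{\rm vol}(\mathcal C)$. Combining these facts with (13), Jensen's inequality and (11),

$$\Sigma\lesssim\delta^{p-1}w^{-1/2}\Big(\delta\sqrt{w/h}+\delta^2\Big)\lesssim\delta^ph^{-1/2},$$

where the last step uses $w\ge\delta^2$. The scale has cancelled. Substituting into (12),

$$h^2\,{\rm vol}(E_{h,s})\lesssim h^{3/2-p}\,\delta^p\le\delta^p,$$

because $p\le3/2$. Summing over the scales completes the proof. ∎

#### 4.4.3 Completing the proof

Follow the block containing a point $x$ through the rounds. Its cardinality starts at $n^d$, never increases, and falls by a factor greater than $\Lambda$ in each round in which it is not stable. There can be at most $d\sqrt{\log n}<T$ such rounds. Every point therefore lies in a stable block in some round.

The points whose first stable round is $t$ form a union of stable blocks of that round. The final partition refines these blocks, and refinement can only reduce the variance within a block. If $\bar\theta$ denotes the final blockwise average, Lemma 6 gives

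$$\|\theta^*-\bar\theta\|_2^2\le\sum_{t=1}^T\ \sum_{B'\text{ stable in round }t}\int_{B'}(\theta^*-\theta^*_{B'})^2\lesssim r_{\rm comp}.$$

Lemma 3 gives $\|\hat\theta_{\rm MS}-\bar\theta\|_2^2\lesssim N^{-1/d}$. The exceptional events have total probability at most $2n^{-2}$, and the loss never exceeds $1$. ∎

## 5 Discussion

*Summary of results.* For every $d\ge3$, an efficient estimator can reduce the ordering error from $\delta$ to $\delta^{d/(d-1)}$, whereas exhaustive search reaches $\delta^2$. The absence of a worst-case gap found in [PS22] persists down to $N=n^{d^2/(d^2-2d+2)}$, which is always below $n^2$. For smaller samples, the unknown permutations carry a polynomial computational cost.

*The role of the dimension.* The proof of Lemma 6 ends with the factor $h^{3/2-p}$, which is bounded precisely when $d\ge3$. In these dimensions, small jumps are no harder than a single hidden subcube. For $d=2$ the factor is $h^{-1/2}$, and our argument does not determine the polynomial-time rate.

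*Open questions.* In the sampling model, our lower bound covers low-degree estimators only. Extending the reduction to that model would require producing a few strong observations from many weak ones. The lower bounds also use a different order on each axis, so they do not cover the subclass with one common ranking, although the upper bound does. Finally, it would be useful to replace the factor $e^{C\sqrt{\log n}}$ by a power of $\log n$, and to treat unequal side lengths.
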